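# CORRELATION FUNCTIONS OF MULTISITE INTERACTION MODELS ON THE HUSIMI LATTICE: A SHARP BOUND BEYOND FIXED POINTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlation functions on the Husimi lattice with coordination number $q$ are known when the recurrence relation converges to a stable fixed point. We treat arbitrary orbits, including chaotic ones, for spins with any finite number of states. With $b=2(q-1)$, we prove that for almost every boundary field the Lyapunov exponent of the recurrence relation is less than $\frac12\ln b$. In an observable chaotic phase, correlations therefore decay faster than $b^{-n/2}$, and the spin-glass susceptibility is finite. The constant $\frac12$ is optimal for every $q$. For the spin-1/2 Ising model we prove that chaos occurs on a set of couplings of positive measure for every $q\ge3$, and that typical correlations decay at least as fast as $(q-1)^{-n}$. This rate is optimal for $q=3$ and asymptotically optimal for large $q$.

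## 1. Introduction

The rate at which correlations decay decides which susceptibilities of a lattice model are finite. On the Husimi lattice the number of sites at distance $n$ grows as $b^n$, where $b=2(q-1)$. If correlations behave as $r^n$, the decay factor $r$ has two thresholds. The sum of the moduli of the correlations diverges for $r>1/b$. The sum of their squares, the spin-glass susceptibility, diverges for $r>1/\sqrt b$, which is the Kesten–Stigum threshold [1].

Exact correlation functions on the Bethe lattice go back to Mukamel and Falk, and were extended to general spin by Hu and Izmailian [2]. Ananikian, Ghulghazaryan and Izmailian [3] solved the Ising model with pair and three-site interactions on the Husimi lattice. Ghulghazaryan [4] treated spin $S$ and larger polygons. Both papers require a stable fixed point of the recurrence relation, where $r\le1/b$. As noted in [3], their diagonalization fails at the first period doubling. Rivoire, Biroli, Martin and Mézard [5] expressed the correlations and both thresholds through the Jacobian at a fixed point.

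Beyond fixed points, Monroe [6] and Ananikian and co-workers [7] found bifurcation cascades and chaos numerically. Local correlations along chaotic orbits of a related model were studied in [8]. Chaotic recursions have long been associated with glassy behaviour, both on the Cayley tree [9] and on hierarchical lattices [10]. We know of no earlier result that determines how slowly correlations can decay in a chaotic phase of the Husimi lattice.

In this paper we obtain the following.

1. A formula for the correlation functions that holds on every orbit. This step is elementary and uses the chain-rule idea found in [5].
2. Our main result: for almost every boundary field, the correlation between the centre and the surface decays strictly faster than $b^{-n/2}$. The same holds in the interior for every observable invariant measure, a notion defined in Section 4.
3. For every $q$, open sets of models and boundary fields whose decay factor is arbitrarily close to $1/\sqrt b$.
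4. For the model of [3], the interior bound $r\le1/(q-1)$ for typical correlations at all couplings. We also prove that chaos occurs, and find the exact supremum $r=1/2$ for $q=3$.

Section 2 introduces the recurrence relation and the limit states. Sections 3–6 derive the four results in turn, each ending with a precise statement.

## 2. Recurrence relation and limit states

Let $q\ge2$ triangles meet at each site, and put $\gamma=q-1$, so that $b=2\gamma$. The sites of the central triangle form shell $0$. Every site of shell $j$ carries $\gamma$ further triangles, whose $b$ new vertices belong to shell $j+1$. We keep the shells $0,\dots,N-1$.

A spin takes $k\ge2$ values. A triangle with spins $s,t,u$ has a weight $w(s,t,u)>0$, which is symmetric in its arguments and not constant. Each spin $s$ of the last shell has an additional weight $e^{y_s}$. We call $y\in\mathbb R^k$ the boundary field.

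Summation over the last shell leaves a lattice with $N-1$ shells and boundary field $T(y)$, where
$$T_s(y)=\gamma\ln\sum_{t,u}w(s,t,u)\,e^{y_t+y_u}.\tag{1}$$
Write $y^{(j)}=T^j(y)$. A central spin has the distribution
$$\pi_N(s)\propto\exp\left[y^{(N-1)}_s+y^{(N)}_s/\gamma\right].\tag{2}$$

Fields that differ by a constant vector are equivalent. We denote by $\Phi$ the map induced by $T$ on $\mathbb R^k$ modulo constants, and use on this space the norm $\|v\|=\max_sv_s-\min_sv_s$. Put
$$\delta=\frac{\min w}{\max w}\in(0,1),\qquad M=\gamma\ln\frac1\delta .$$
By (1), $\|\Phi(y)\|\le M$ for every $y$. In particular, the probabilities (2) stay bounded away from zero as $N$ grows.

The Ising model of [3] has $s,t,u=\pm1$ and
$$w(s,t,u)=\exp\Big[J_2(st+su+tu)+J_3\,stu+\frac hq(s+t+u)\Big].\tag{3}$$
Let $a_i$ be the weight of a triangle with $i$ plus spins, and put $x_j=\exp[(y^{(j)}_--y^{(j)}_+)/\gamma]$. Then (1) and the central magnetization $m_N$ take the form
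$$x_{j+1}=f(x_j),\quad f(x)=\frac{a_2+2a_1x^\gamma+a_0x^{2\gamma}}{a_3+2a_2x^\gamma+a_1x^{2\gamma}},\qquad m_N=\frac{1-x_{N-1}^\gamma x_N}{1+x_{N-1}^\gamma x_N}.\tag{4}$$

The first $n$ shells are distributed as a lattice of $n$ shells with boundary field $y^{(N-n)}$. Hence every limit state along a subsequence $N\to\infty$ is described by a backward orbit
$$(z_0,z_1,z_2,\dots),\qquad\Phi(z_{n+1})=z_n .$$
In this state the first $n$ shells have boundary field $z_n$.

Let $\nu$ be an ergodic $\Phi$-invariant probability measure. Its natural extension $\hat\nu$ is the unique law on backward orbits under which every $z_n$ has law $\nu$. If the orbit of $y$ is equidistributed with respect to $\nu$, then $\hat\nu$ gives the frequency with which the limit states appear as $N$ varies. It is thus a metastate in the sense of Newman and Stein [11].

With a prime denoting the Jacobian, the largest Lyapunov exponents of a point and of a measure are
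$$\lambda(y)=\limsup_{n\to\infty}\frac1n\ln\|(\Phi^n)'(y)\|,\qquad\lambda(\nu)=\lim_{n\to\infty}\frac1n\int\ln\|(\Phi^n)'\|\,d\nu .$$

## 3. Correlation functions

As in [3], consider a path that takes its first step inside the central triangle and then goes outwards. Let $S_0,\dots,S_n$ be the spins on it, so that $S_n$ lies in shell $n-1$, with $n\le N$.

Fixing $S_{i-1}$ separates $S_i$ from the earlier spins of the path. These spins therefore form a Markov chain. Its $i$th transition matrix is $P(y^{(N-i)})$, where
$$P(y)_{st}=\frac{\sum_uw(s,t,u)e^{y_t+y_u}}{\sum_{t',u}w(s,t',u)e^{y_{t'}+y_u}} .$$
Differentiating (1) and using the symmetry of $w$, we find $T'(y)=bP(y)$. Thus $\|\Phi'\|\le b$, and by the chain rule
$$P(y^{(N-1)})\cdots P(y^{(N-n)})=b^{-n}(T^n)'(y^{(N-n)}).$$
The matrices need not commute. For any functions $A,B$ of one spin, the connected correlation is
$$\langle A(S_0);B(S_n)\rangle=b^{-n}\sum_s\pi_N(s)\big(A(s)-\langle A(S_0)\rangle\big)\big[(T^n)'(y^{(N-n)})B\big]_s.\tag{5}$$

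For the Ising model, $P_{++}-P_{-+}=xf'(x)/(bf(x))$, and (5) becomes
$$g_N(n)\equiv\langle S_0;S_n\rangle=(1-m_N^2)\,\frac{x_{N-n}}{x_N}\,\frac{(f^n)'(x_{N-n})}{b^n}.\tag{6}$$
At a fixed point, $f'(x)/b$ is the ratio of eigenvalues found in [3], and (6) reduces to the formula given there. For a two-cycle $\{x,\tilde x\}$ with $x_{N-1}=x$, the case left open in [3], we obtain
$$g(2j)=\frac{4x^\gamma\tilde x}{(1+x^\gamma\tilde x)^2}\left[\frac{f'(x)f'(\tilde x)}{b^2}\right]^j,\qquad g(2j+1)=\frac{xf'(x)}{b\tilde x}\,g(2j).$$

For general spins, let $G_N(n)$ be the largest modulus of (5) over $\|A\|,\|B\|\le1$. Any vector $v$ satisfies $\operatorname{Var}_{\pi_N}v\ge\frac12\min_s\pi_N(s)\|v\|^2$. Choosing $A$ proportional to $(T^n)'B$ gives the lower bound in
$$c\,b^{-n}\|(\Phi^n)'(y^{(N-n)})\|\le G_N(n)\le b^{-n}\|(\Phi^n)'(y^{(N-n)})\|,\tag{7}$$
and the upper bound is immediate. Here $c>0$ does not depend on $n$ or $N$. The function $G(n)$ of a limit state satisfies (7) with $z_n$ in place of $y^{(N-n)}$.

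The sequence $\ln\|(\Phi^n)'(z_n)\|$ is subadditive under the shift of backward orbits, and this shift is ergodic for $\hat\nu$. The Furstenberg–Kesten theorem [12] now gives the last part of the following statement.

**Result 1.** *Formulas (5) and (6) hold on every orbit. For every ergodic $\nu$ and $\hat\nu$-almost every limit state,*
$$\lim_{n\to\infty}G(n)^{1/n}=r(\nu)\equiv e^{\lambda(\nu)}/b.\tag{8}$$

For a path that leaves $S_0$ directly outwards, the matrices are shifted by one step and (8) is unchanged. Let $\chi_1$ be the sum over all sites of the maximal correlation with $S_0$, and let $\chi_2$ be the sum of its squares. Almost surely, $\chi_1=\infty$ if $r(\nu)>1/b$, and $\chi_2<\infty$ if $r(\nu)<1/\sqrt b$.

## 4. Upper bound for the decay factor

No bound $r<1/\sqrt b$ can hold for all invariant measures. For example, at $J_3=h=0$ the fixed point $x=1$ has $r=(e^{4J_2}-1)/(e^{4J_2}+3)$, which tends to $1$ as $J_2\to\infty$. We shall show that such slow decay requires a finely tuned boundary field.

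We use the classical fact that the second derivative of a convex free energy has a controlled integral over the field (see, for example, [13]). To obtain a strict inequality, we first lower the degree of $T$ without changing $\Phi$.

Fix $y$, and define probability distributions on pairs of spins by
$$\mu_s(t,u)\propto w(s,t,u)e^{y_t+y_u},\qquad\mu(t,u)\propto e^{y_t+y_u}.$$
They satisfy the Doeblin-type inequality $\mu_s\ge\delta\mu$. Put
$$\tilde T_s(y)=T_s(y)-\delta\gamma\ln\sum_{t,u}e^{y_t+y_u},\qquad\Lambda=(1-\delta)b.\tag{9}$$
The subtracted term does not depend on $s$, so $\tilde T$ also induces $\Phi$. The first two derivatives of $\tilde T_s$ in a direction $v$ are
$$\gamma\sum_{t,u}(\mu_s-\delta\mu)(t,u)\,(v_t+v_u),\qquad\gamma\big[\operatorname{Var}_{\mu_s}(v_t+v_u)-\delta\operatorname{Var}_\mu(v_t+v_u)\big].$$
The first expression shows that the gradient of $\tilde T_s$ has non-negative components with sum $\Lambda$. The second is non-negative, because $\mu_s\ge\delta\mu$ and a variance is the least mean square deviation from a constant.

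A non-decreasing convex function of convex functions is convex. By induction, each component $\tilde T^n_s$ is convex, and its gradient has non-negative components with sum $\Lambda^n$.

Let $y(\tau)$, $0\le\tau\le1$, be a $C^2$ curve of boundary fields. Let $A_1$ and $A_2$ bound the moduli of the components of $\dot y$ and $\ddot y$. The functions $F_s(\tau)=\tilde T^n_s(y(\tau))$ then satisfy
$$|\dot F_s|\le A_1\Lambda^n,\qquad\ddot F_s\ge-A_2\Lambda^n .$$
It follows that
$$\int_0^1|\ddot F_s|\,d\tau\le\dot F_s(1)-\dot F_s(0)+2A_2\Lambda^n\le2(A_1+A_2)\Lambda^n .$$

The functions $F_s$ may be large, but each difference $\psi=F_s-F_{s'}$ obeys $|\psi|\le\|\Phi^n(y(\tau))\|\le M$. Integration by parts gives
$$\int_0^1\dot\psi^2\,d\tau=\big[\psi\dot\psi\big]_0^1-\int_0^1\psi\ddot\psi\,d\tau\le4M(2A_1+A_2)\,\Lambda^n.\tag{10}$$
Thus the mean square of the derivative is $O(\Lambda^n)$, although the pointwise bound on its square is $O(\Lambda^{2n})$.

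The largest of the numbers $|\dot\psi|$ over $s,s'$ is $\|(\Phi^n)'(y(\tau))\dot y(\tau)\|$. Multiply (10) by $n^{-2}\Lambda^{-n}$ and sum over $n,s,s'$. The sum is finite, so for almost every $\tau$
$$\|(\Phi^n)'(y(\tau))\,\dot y(\tau)\|\le C(\tau)\,n\,\Lambda^{n/2}\qquad\text{for all }n\ge1.\tag{11}$$
Applying (11) to segments parallel to each coordinate axis and using Fubini's theorem, we obtain the same bound for $\|(\Phi^n)'(y)\|$ at almost every $y$.

We call an ergodic measure $\nu$ *observable* if, on some $C^2$ curve,
$$\limsup_{n\to\infty}\frac1n\ln\|(\Phi^n)'(y(\tau))\dot y(\tau)\|\ge\lambda(\nu)$$
for a set of $\tau$ of positive length. By Fubini's theorem this holds whenever $\lambda(y)=\lambda(\nu)$ on a set of positive volume, that is, whenever the exponent can be found by iterating from a random initial point. In particular it holds for absolutely continuous measures. Taking the curves inside an unstable manifold, we see that it also holds for Sinai–Ruelle–Bowen measures [14], which are absolutely continuous along such manifolds.

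Combining (7), (8) and (11), we arrive at our main result.

**Result 2.** *For every $q\ge2$, every positive symmetric weight $w$ and Lebesgue-almost every boundary field $y$,*
$$\lambda(y)\le\tfrac12\ln\big[(1-\delta)b\big],\qquad G_N(N)\le C(y)\,N\left(\frac{1-\delta}{b}\right)^{N/2}.\tag{12}$$
*For every observable $\nu$,*
$$r(\nu)\le\sqrt{\frac{1-\delta}{b}}<\frac1{\sqrt b},\tag{13}$$
*and $\chi_2$ is finite in $\hat\nu$-almost every limit state.*

## 5. Models that approach the bound

We now construct models in which $L$ steps of the recurrence relation multiply an angle by a number of order $b^{L/2}$.

Fix a large integer $L\ge4$, put $d=b^L$ and $\ell=\lfloor\sqrt d/4\rfloor$, and choose an integer $K>d+\ell$. A spin is a pair $(\sigma,\theta)$. The layer $\sigma$ belongs to $\mathbb Z_L$, and the angle $\theta$ is a multiple of $2\pi/K$.

We start from a symmetric weight $w_0\ge0$. It vanishes unless the triangle carries two equal spins $(\sigma,\theta')$ and a third spin $(\sigma+1,\theta)$. In that case it equals
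$$W_\sigma(\theta,\theta')=\begin{cases}\mathbf 1_{\{\theta=\theta'\}},&\sigma=0,\dots,L-2,\\1+\cos(\theta-\ell\theta'),&\sigma=L-1.\end{cases}$$
For the probability vector $p_s\propto e^{y_s}$, relation (1) reads $p_s\mapsto Q_s^\gamma/\sum_tQ_t^\gamma$, with
$$Q_{(\sigma,\theta)}=\sum_{\theta'}W_{\sigma-1}(\theta,\theta')\,p(\sigma-1,\theta')^2+2p(\sigma,\theta)\sum_{\theta'}W_\sigma(\theta',\theta)\,p(\sigma+1,\theta').\tag{14}$$
Since $\sum_sQ_s\ge\sum_sp_s^2>0$, this map is smooth on the closed simplex. It also depends smoothly on the weight near $w_0$. Let $R$ be its $L$th iterate.

**The mass concentrates on one layer.** A vector supported on layer $\sigma$ is mapped to one supported on layer $\sigma+1$. For a general vector, let $\eta_j$ be the mass of layer $\sigma+j$, and put $\eta=\sum_{j\ne0}\eta_j$. Let $\eta_j'$ be the mass of layer $\sigma+1+j$ after one step. By (14),
$$\eta_j'\le C(\eta_j^2+\eta_{j+1}\eta_{j+2}).$$
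For $j\neq0$ this is $O(\eta^2)$, with two exceptions:
$$\eta'_{-1}\le C\eta_1+O(\eta^2),\qquad\eta'_{-2}\le C\eta_{-1}+O(\eta^2).$$
The residues $0,1,-1,-2$ are distinct, since $L\ge4$. After three or more steps, the mass outside the main layer is therefore $O(\eta^2)$.

Let $\Sigma$ be the face of vectors supported on layer $0$. We have shown that $R(\Sigma)\subset\Sigma$, and that at points of $\Sigma$ the Jacobian $R'$ maps every vector to one tangent to $\Sigma$.

**The map on $\Sigma$.** Each of the first $L-1$ steps raises $p(\theta)$ to the power $b$. The last step then gives $R(p)=\Pi(\zeta(p))$, where
$$\Pi(\zeta)(\theta)\propto\big[1+\operatorname{Re}(\zeta e^{-i\theta})\big]^\gamma,\qquad\zeta(p)=\frac{\sum_\theta e^{i\ell\theta}p(\theta)^{d/\gamma}}{\sum_\theta p(\theta)^{d/\gamma}}.$$
The map $\Pi$ embeds the open unit disc in $\Sigma$, because $\zeta$ is recovered from the first Fourier coefficient of $\Pi^{1/\gamma}$.

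For $p=\Pi(\rho e^{i\omega})$, the summands in $\zeta(p)$ are trigonometric polynomials of degree less than $K$. The sums can therefore be replaced by integrals, and $R$ acts on the disc as
$$(\rho,\omega)\mapsto(\kappa(\rho),\ell\omega),\qquad\kappa(\rho)=\frac{\int_{-\pi}^\pi\cos(\ell\theta)(1+\rho\cos\theta)^d\,d\theta}{\int_{-\pi}^\pi(1+\rho\cos\theta)^d\,d\theta}.\tag{15}$$

Substitute $\theta=\xi/\sqrt d$. For $\frac12\le\rho\le1$, the function $[(1+\rho\cos\theta)/(1+\rho)]^d$ and its $\rho$-derivative are bounded by $C(1+\xi^2)e^{-c\xi^2}$. By dominated convergence,
$$\kappa(\rho)\to\exp\left[-\frac{1+\rho}{32\rho}\right]\qquad\text{in }C^1[\tfrac12,1]\text{ as }L\to\infty .$$
The limit maps $[\frac12,1]$ into its interior and has derivative between $0$ and $\frac18$. So for large $L$ the function $\kappa$ has a fixed point $\rho_*\in(\frac12,1)$ with $|\kappa'(\rho_*)|<\frac12$. The circle $\Gamma=\{\Pi(\rho_*e^{i\omega})\}$ is invariant under $R$.

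**Passage to positive weights.** We use the standard invariant-cone argument. At a point of $\Gamma$, two applications of $R'$ make any vector tangent to the disc. By (15), for $j\ge2$,
$$(R^j)'v=\kappa'(\rho_*)^{j-2}\alpha(v)\,\partial_\rho+\ell^j\beta(v)\,\partial_\omega.\tag{16}$$
Here $\alpha$ and $\beta$ are linear forms that depend continuously on the point, with $\beta(\partial_\omega)=1$ and $\beta(\partial_\rho)=0$. Extend $\beta$ continuously to a neighbourhood of $\Gamma$. Put $C_0=\max_\Gamma|\partial_\omega|$, where $|\cdot|$ is the Euclidean norm.

Fix a sufficiently large $j$. Then (16) has two consequences.

- A point at a small distance $\Delta$ from $\Gamma$ is sent by $R^j$ to a distance at most $C2^{-j}\Delta+O(\Delta^2)\le\Delta/2$. Indeed, the last term of (16) is tangent to $\Gamma$.
- On $\Gamma$, the cone $|v|\le2C_0|\beta(v)|$ is sent into the cone $|v|\le\frac32C_0|\beta(v)|$, and $\beta(v)$ is multiplied by $\ell^j$.

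Take a thin neighbourhood $\mathcal U$ of $\Gamma$ in the simplex, and then any positive symmetric $w$ close enough to $w_0$. By continuity, the new map $R^j$ sends $\mathcal U$ into itself and preserves the first cone. On that cone it multiplies $|\beta(v)|$ by at least $(\ell/2)^j$.

Let $y$ correspond to a point of $\mathcal U$. Its orbit is bounded, so the norms in the variables $p$ and $y$ are comparable along it. Therefore
$$\|(\Phi^n)'(y^{(i)})\|\ge c\,(\ell/2)^{n/L}$$
whenever $i$ and $n$ are multiples of $jL$. Any stretch of the orbit can be extended to one of this kind by fewer than $2jL$ steps, and $\|\Phi'\|\le b$. Hence the inequality holds for all $i$ and $n$ with a smaller $c$. Since $\ell/2\ge b^{L/2}/16$, inequality (7) gives the following.

**Result 3.** *For every $q\ge2$ and all large $L$, there are a finite set of spin values, a non-empty open set of positive symmetric weights and a non-empty open set of boundary fields for which*
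$$G_N(n)\ge c\left(\frac{16^{-1/L}}{\sqrt b}\right)^n\qquad\text{for all }N\ge n\ge1,\tag{17}$$
*with $c=c(w,y)>0$. The same bound holds in all the resulting limit states. In particular, the bound $\lambda(y)<\frac12\ln b$ cannot be lowered, uniformly in the model, for any $q$.*

## 6. The Ising model with multisite interaction

For the weight (3), put $Y_j=2h/q-\gamma\ln x_j$, $H=2h$ and $\varepsilon=e^{2J_3}$. Relation (4) becomes $Y_{j+1}=\varphi(Y_j)$, with
$$\varphi(Y)=H-\gamma\ln\frac{\cosh(Y-2J_2)+\varepsilon e^{-2J_2}}{e^{-2J_2}+\varepsilon\cosh(Y+2J_2)}.\tag{18}$$

### 6.1. A bound for all couplings

Here the interior can be treated with no assumption on the dynamics. Define the typical correlation as the geometric mean over lattice sizes,
$$\bar g(n)=\limsup_{N\to\infty}\Big(\prod_{i=n}^N|g_i(n)|\Big)^{1/N}.$$
Put $E_i=\ln|(\varphi^i)'(Y_0)|$, and suppose first that all $E_i$ are finite. By (6),
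$$\ln|g_i(n)|=\ln(1-m_i^2)-n\ln b+E_i-E_{i-n}.$$
Summed over $i$, the last two terms give $E_{N-n+1}+\dots+E_N$ plus a constant. Since $E_{i+1}\le E_i+\ln b$, this sum divided by $N$ has upper limit $n\lambda(Y_0)$. Thus
$$c\,r^n\le\bar g(n)\le r^n,\qquad r=r(Y_0)\equiv e^{\lambda(Y_0)}/b.\tag{19}$$
If some $E_i=-\infty$, all terms of (19) vanish, so it holds in that case too.

For a non-constant $\varphi$, the equation $\varphi(Y)=\text{const}$ has degree at most two in $e^Y$. Hence $\varphi^n$ takes each value at most $2^n$ times. Its range has length at most $2M$, so
$$\int|(\varphi^n)'|\,dY\le2M\,2^n .$$
The argument that led to (11) gives $\lambda(Y_0)\le\ln2$, that is $r\le1/\gamma$, for almost every $Y_0$.

For $q=2$ there is no chaos. Differentiation of (4) shows that $x^\gamma f(x)$ is increasing, so $\varphi'>-\gamma$. For $\gamma=1$ this excludes two-cycles, and all orbits of an interval map without two-cycles converge [15].

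### 6.2. Existence of chaos for $q\ge3$

We need two published theorems. Consider an analytic map with a single critical point, a non-degenerate maximum, and let $c_1,c_2,\dots$ be the images of that point. The map satisfies the Collet–Eckmann (CE) condition if $|(\varphi^n)'(c_1)|$ grows exponentially.

**(A)** Suppose that the critical point lies inside $I=[c_2,c_1]$ and that $\varphi(I)\subset I$. Suppose also that $\varphi$ has negative Schwarzian derivative on $I$ and satisfies CE. Then all cycles in $I$ are repelling, and there is an ergodic absolutely continuous invariant probability measure $\nu$ with $\lambda(\nu)>0$. Almost every orbit in $I$ is equidistributed with respect to $\nu$ [16, 17].

**(B)** Let $\varphi_H=\varphi_0+H$ be a family of such maps of a fixed interval into itself, with the critical point in its interior. Suppose that at $H=H_*$ all cycles are repelling, CE holds, and
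$$\sum_{i\ge0}\frac1{(\varphi^i)'(c_1)}\ne0.\tag{20}$$
Then $H_*$ is a Lebesgue density point of the parameters that satisfy CE. This is Jakobson's theorem in the form given by Gao and Shen [18].

Consider first the limiting case $J_2=\varepsilon=0$, in which
$$\varphi=H-V,\qquad V(Y)=\gamma\ln\cosh Y .$$
We have
$$2V'V'''-3V''^2=-\gamma^2\big(4\tanh^2Y\operatorname{sech}^2Y+3\operatorname{sech}^4Y\big)<0 .$$
So on any fixed compact interval around $0$, the map (18) with small $\varepsilon$ and $|J_2|$ has negative Schwarzian derivative and a single non-degenerate maximum.

For $H>0$, define $0<u_0<u_1<\cdots$ and $v$ by
$$u_0+V(u_0)=H,\qquad V(u_{i+1})=H+u_i,\qquad v=V(H)-H .$$
The limiting map acts on these points as
$$0\mapsto H\mapsto-v,\qquad-u_j\mapsto-u_{j-1}\mapsto\dots\mapsto-u_0\mapsto u_0\mapsto u_0 .$$

We claim that the equation $v=u_j$ has a simple root $H_j$ for each $j\ge0$. For small $H$ we have $v<0<u_j$. As $H\to\infty$, the ratio $v/H$ tends to $\gamma-1\ge1$. The limits $e_i$ of $u_i/H$ satisfy $e_0=1/(\gamma+1)$ and $e_{i+1}=(1+e_i)/\gamma$, so all of them are less than $1$. Hence a root exists.

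Strict convexity gives $YV'(Y)>V(Y)$ for $Y>0$. By induction,
$$\frac{du_0}{dH}=\frac1{1+V'(u_0)}<\frac{u_0}H,\qquad\frac{du_{i+1}}{dH}=\frac{1+du_i/dH}{V'(u_{i+1})}<\frac{u_{i+1}}H,\qquad\frac{dv}{dH}>\frac vH.\tag{21}$$
Therefore $d(v-u_j)/dH>0$ at the root, which proves the claim.

At $H=H_j$ the critical orbit lands on the fixed point $u_0$, and this point is repelling. Suppose, on the contrary, that $V'(u_0)\le1$. Then $H\le2u_0$, and concavity of $V'$ gives $V'(Y)\le Y/u_0$ for $Y\ge u_0$. This leads to the contradiction
$$2u_0\le u_j+u_0=V(H)-V(u_0)\le\frac{H^2-u_0^2}{2u_0}\le\tfrac32u_0 .$$
Thus CE holds. Iterating the equalities in (21), we find that the sum (20) equals
$$\frac1{V'(H)}\,\frac{d(v-u_j)}{dH}>0 .$$

Now let $\varepsilon>0$ and $|J_2|$ be small. By the implicit function theorem there is a value $H_j(\varepsilon,J_2)$ at which the critical point follows the same route to the repelling fixed point. The sum (20) consists of finitely many terms and a geometric tail, so it remains non-zero. Since $c_3>c_2$, the interval $I$ is invariant, and (A) applies.

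For small $\eta$, the interval $[c_2-\eta,c_1+\eta^2]$ is mapped by $\varphi$ into its own interior and by $\varphi^2$ into $I$. Hence (B) applies on this interval. It yields a set of $H$ of positive measure for which CE holds, and (A) applies to these values near $H_j(\varepsilon,J_2)$. For each of them $r(\nu)>1/b$. By Birkhoff's theorem, $r(Y_0)=r(\nu)$ on a set of $Y_0$ of positive measure.

### 6.3. The slowest decay for $q=3$

Let $\gamma=2$. Then $V(Y)<2Y$ for $Y>0$, which gives $u_0>H/3$ and $u_j>(1-2^{-j})H$. The equation $v=u_j$ implies $V(H_j)/H_j>2-2^{-j}$. Hence $H_j\to\infty$ and $u_0\to\infty$ as $j\to\infty$.

For each $j\ge1$, take $J_2=0$ and $H=H_j(\varepsilon,0)$, and let $u_0$ denote the perturbed fixed point. Choose $\varepsilon>0$ so small that
$$u_0>H_j/3,\qquad|\varphi'(Y)|\ge(2-1/j)\tanh|Y|\quad\text{on }I .$$
The map is even, and the points $c_1,c_2,\dots$ avoid $(-u_0,u_0)$. Consequently every inverse branch $X$ of $\varphi^n|_I$ over this interval is defined on all of it.

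Such a branch has positive Schwarzian derivative. This means that $|X'|^{-1/2}$ is concave, and so $|X'|$ is convex. The image under $\varphi^n$ of the uniform distribution on $I$ has density $\sum_X|X'|/|I|$, which is therefore convex on $(-u_0,u_0)$.

The average of a convex function over $(-a,a)$ is non-decreasing in $a$. So this image gives $(-a,a)$ a mass of at most $a/u_0$. By (A), the time averages of these images converge weakly to $\nu$. Hence
$$\nu(|Y|<a)\le a/u_0\qquad\text{for all }a>0 .$$
Since $\ln\coth a$ is decreasing, it follows that
$$\lambda(\nu)\ge\ln\Big(2-\frac1j\Big)-\frac1{u_0}\int_0^\infty\ln\coth a\,da=\ln\Big(2-\frac1j\Big)-\frac{\pi^2}{8u_0}.\tag{22}$$
The right side tends to $\ln2$. So $r(\nu)$ comes arbitrarily close to $1/2$ at finite couplings.

### 6.4. Slow decay for $q\ge4$

Let $\gamma\ge3$ and $J_2=0$, and write $\varphi=H-V_\varepsilon$. At $\varepsilon=0$ the equation $V_\varepsilon(H)=2H$ has a simple positive root, by convexity. This root persists for small $\varepsilon>0$. At the root, $0\mapsto H\mapsto-H\mapsto-H$, and $I=[-H,H]$.

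The even function
$$U(Y)=\frac{V_\varepsilon'(Y)}Y=\frac{\gamma(1-\varepsilon^2)\sinh Y}{Y(\cosh Y+\varepsilon)(1+\varepsilon\cosh Y)}$$
decreases for $Y>0$, because $\sinh Y/(\cosh Y+\varepsilon)$ is concave there and vanishes at $0$. On $I$ we therefore have
$$H^2-\varphi(Y)^2=V_\varepsilon(Y)\big[V_\varepsilon(H)-V_\varepsilon(Y)\big]\le\tfrac14U(0)U(Y)\,Y^2(H^2-Y^2).$$
Since $\varphi'(Y)^2=U(Y)^2Y^2$, this gives
$$\varphi'(Y)^2\ge\frac{4U(H)}{U(0)}\,\frac{H^2-\varphi(Y)^2}{H^2-Y^2}.\tag{23}$$

As $\varepsilon\to0$, the ratio $U(H)/U(0)$ tends to $\tanh H/H$. Differentiation shows that $\tanh H>H-\ln\cosh H$, and at the root the right side equals $(1-2/\gamma)H$. So for small $\varepsilon$ the constant in (23) exceeds $4(1-2/\gamma)>1$.

Letting $Y\to-H$ in (23), we see that $-H$ is repelling, so (A) applies. Now multiply (23) along a $\nu$-typical orbit. The fractions telescope, and the orbit returns infinitely often to a compact part of $(-H,H)$. Hence $e^{2\lambda(\nu)}\ge4(1-2/\gamma)$.

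Together with (12), the four subsections prove the following.

**Result 4.** *Consider the Ising model (3).*

*(a) For all $q,J_2,J_3,h$, the typical correlation obeys (19). For almost every boundary field,*
$$r\le\min\left\{\frac1{q-1},\ \sqrt{\frac{1-\delta}{2(q-1)}}\right\}.$$

*(b) Let $q\ge3$, let $|J_2|$ be sufficiently small and let $J_3$ be sufficiently negative. For a set of $h$ of positive measure, the recurrence relation has an ergodic absolutely continuous invariant measure $\nu$ with $r(\nu)>1/b$. In $\hat\nu$-almost every limit state, $\chi_1=\infty$ and $\chi_2<\infty$.*

*(c) Let $r_*(q)$ be the supremum, over all couplings, of the essential supremum of $r$ over boundary fields. Then $r_*(3)=1/2$, and this value is not attained. For $q\ge4$,*
$$\frac1{q-1}\sqrt{\frac{q-3}{q-1}}\le r_*(q)\le\frac1{q-1}.$$

## 7. Concluding remarks

Stable fixed points, to which [3, 4] are restricted, account for decay factors $r\le1/b$. We have shown that chaotic phases exceed this value and can approach $1/\sqrt b$, but that observable ones never reach it. They can have a divergent $\chi_1$, while their spin-glass susceptibility remains finite. For $q=3$, the Ising model with three-site interaction already approaches the universal limit.

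The general arguments of Sections 2–4 do not use the number of sites in a plaquette. With $b=(p-1)(q-1)$, formulas (5) and (8) and Result 2 hold for any positive symmetric weight on $p$-site plaquettes. This includes the Bethe lattice and the spin-$S$ models of [4].

Our boundary fields are the same at all surface sites. For more than two spin states, the interior bound (13) is proved only for observable measures, whereas (12) needs no such assumption. A finite $\chi_2$ does not by itself show that a limit state is pure, and we have not addressed purity. The exact value of $r_*(q)$ for finite $q\ge4$ also remains open.
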